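\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Towers and conjugacy of Toeplitz subshifts]{Kakutani--Rohlin towers and the conjugacy relation for Toeplitz subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugacy of Toeplitz subshifts is shown not to be hyperfinite, or even treeable, over any finitely generated residually finite group which is not virtually cyclic. This answers the question of Sabok and Tsankov about amenable groups. Over a countable amenable group, conjugacy of minimal subshifts of zero entropy is shown to be an amenable relation exactly when the group is locally finite or virtually cyclic.
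\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Of the minimal subshifts over a residually finite group, the Toeplitz subshifts are the closest to being periodic: each is generated by a configuration in which every symbol repeats along a subgroup of finite index. We study how hard it is to classify them, and minimal subshifts in general, up to conjugacy, and how the answer depends on the group.

Conjugacy of subshifts over a countable group $G$ is a countable Borel equivalence relation. For $G=\bZ$ it is universal among such relations \cite{cle}, but the subshifts used to prove this are far from minimal. Gao, Jackson and Seward \cite{gjs} showed that conjugacy of free minimal subshifts is not smooth when $G$ is infinite, and is hyperfinite when $G$ is locally finite. They asked for its complexity over other groups \cite[Problem 9.4.11]{gjs}. Sabok and Tsankov \cite{st} proved that conjugacy of Toeplitz subshifts is not hyperfinite if $G$ is residually finite and nonamenable. In the other direction, they proved that it is amenable for Toeplitz $\bZ$-subshifts with separated holes. Hyperfiniteness was later obtained for Toeplitz $\bZ$-subshifts with growing blocks \cite{kaya} and for those of topological rank two \cite{glps}. Without minimality, conjugacy of one-sided subshifts is known not to be treeable \cite{li}.

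The negative result of \cite{st} uses the action of $G$ itself by right translations, and this gives nothing when $G$ is amenable. Is conjugacy of Toeplitz subshifts hyperfinite over every residually finite amenable group? This is the second part of \cite[Question 1.3]{st}, the first part being the case $G=\bZ$. The answer is no, already for $\bZ^2$. In fact the relation fails to be treeable over \emph{every} finitely generated residually finite group which is not virtually cyclic (Theorem~\ref{t:toeplitz}). For free minimal subshifts the same is true over every countable group which is neither locally finite nor virtually cyclic (Theorem~\ref{t:general}).

The towers we use resemble those in the paper of Peters and Poon \cite{pp} on $\bZ$-analytic algebras. Following \cite{put} and \cite{hps}, they cut the orbits of a partial homeomorphism into finite Kakutani--Rohlin towers. On a tower the dynamics is a truncated shift, and the associated algebra is one of triangular matrices. We use towers in two opposite ways. Over $\bZ$ the towers are intervals, and a conjugacy which respects them can only relabel their levels, for which there are finitely many possibilities. In a larger group there is room for disjoint towers of unbounded height, each height recurring with bounded gaps. The truncated shift along all of these towers is given by one local rule. Letting it play the role of the variable $t$, we obtain an action of the Kazhdan group $SL_3(\bF_2[t])$ by conjugacies.

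The first use of towers shows that conjugacy is amenable on all minimal $\bZ$-subshifts of zero entropy (Theorem~\ref{t:zero}), a class which contains the Toeplitz subshifts with separated holes. In zero entropy we can therefore say exactly which amenable groups have an amenable conjugacy relation (Corollary~\ref{c:char}). We do not settle the first part of the question of Sabok and Tsankov. Over $\bZ$ we say nothing about positive entropy, and in zero entropy we obtain hyperfiniteness only almost everywhere with respect to each measure.

Section~\ref{s:prelim} fixes terminology and lists the results we quote. Virtually cyclic groups are treated in section~\ref{s:zero}. In section~\ref{s:towers} we define tower systems and build subshifts from them. Tower systems are constructed in section~\ref{s:nested}, first from nested sequences of periodic sets and then, in subsection~\ref{ss:general}, without residual finiteness. Example~\ref{e:z2} gives the construction for $\bZ^2$ by a formula.

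\section{Preliminaries}\label{s:prelim}

Throughout, $G$ is a countably infinite group with identity $e$. If $A$ is a finite alphabet, $G$ acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. A \emph{subshift} is a nonempty closed invariant subset. It is \emph{free} if all its points have trivial stabilizer. A \emph{block code} with finite window $S\subset G$ is a map $\Psi$ such that $\Psi(x)(g)$ is a fixed function of $(x(gs))_{s\in S}$. A \emph{conjugacy} is an equivariant homeomorphism. Every conjugacy between subshifts is a block code.

A set $D\subset G$ is \emph{syndetic} if there is a finite $K$ with $hK\cap D\ne\emptyset$ for all $h\in G$. Let $\beta$ be a function from $G$ to a countable set. We call $\beta$ \emph{uniformly recurrent} if
\[ \{g\in G:\ \beta(gf)=\beta(f)\text{ for all }f\in F\} \]
is syndetic for each finite $F$. We call $\beta$ \emph{Toeplitz} if for each $g$ there is a normal subgroup $N$ of finite index such that $\beta$ is constant on $Ng$. Toeplitz functions are uniformly recurrent, and block codes take Toeplitz points to Toeplitz points. The orbit closure of a uniformly recurrent point of $A^G$ is minimal. That of a Toeplitz point is called a \emph{Toeplitz subshift}.

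If $G$ is amenable, the \emph{entropy} of a subshift is the limit of $|\Phi|^{-1}$ times the logarithm of the number of its patterns on $\Phi$. Here $\Phi$ runs through a sequence of finite sets with $|\Phi K|/|\Phi|\to1$ for each nonempty finite $K$.

The subshifts of $A^G$ form a compact metrizable space, on which conjugacy is a Borel equivalence relation with countable classes. The minimal, the free and the Toeplitz subshifts form Borel subsets \cite[\S2]{st}. So do those of zero entropy, since the number of patterns on a finite set is a continuous function.

\begin{definition}
Let $E$ be a countable Borel equivalence relation. It is \emph{hyperfinite} if it is an increasing union of a sequence of Borel equivalence relations with finite classes. It is \emph{treeable} if its classes are the components of an acyclic Borel graph. It is \emph{amenable} if there are probability measures $\lambda^k_x$ on the class of $x$, depending in a Borel way on $x$, such that $\|\lambda^k_x-\lambda^k_y\|_1\to0$ as $k\to\infty$ whenever $xEy$.

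We say that $E$ is \emph{measure-hyperfinite} (respectively, \emph{measure-treeable}) if every Borel probability measure has a conull Borel set on which $E$ is hyperfinite (respectively, treeable).
\end{definition}

We will use the following facts.
\begin{itemize}
\item[(F1)] Hyperfinite relations are amenable and treeable. Treeability passes to Borel subrelations and to restrictions to Borel sets \cite{jkl}.
\item[(F2)] Amenable relations are measure-hyperfinite \cite{cfw}.
\item[(F3)] The infinite group $\G=SL_3(\bF_2[t])$ has Kazhdan's property (T), being a lattice in $SL_3(\bF_2((t^{-1})))$ \cite[Chapter 1]{bhv}.
\item[(F4)] The orbit relation of a free, probability measure preserving Borel action of an infinite Kazhdan group is not treeable \cite{as}. (The general case follows from the ergodic one by passing to an ergodic component.)
\end{itemize}

\begin{remark}\label{r:sub}
If $E'$ is amenable and $E\subset E'$ is a Borel equivalence relation on a Borel subset, then $E$ is amenable. Indeed, let $\theta_0,\theta_1,\dots$ be Borel maps such that the points $\theta_i(y)$ list the $E'$-class of $y$. Push $\lambda^k_x$ forward by the map which sends $y$ to the first $\theta_i(y)$ lying in the $E$-class of $x$. This map depends only on that class, so distances between the measures do not increase.
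\end{remark}

\section{Kakutani--Rohlin partitions and subshifts of zero entropy}\label{s:zero}

Let $X\subset A^{\bZ}$ be a minimal subshift, and write $(\sigma x)(i)=x(i+1)$. Let $L_n(X)$ be the set of restrictions to $[-n,n]$ of points of $X$, and put $p_X(n)=|L_n(X)|$. For $w\in L_n(X)$ let $[w]\subset X$ be the corresponding cylinder.

By minimality and compactness, the first return time $h(x)\geq1$ to $[w]$ is bounded on $[w]$. So only finitely many words $u$ occur as $x|_{[0,h(x))}$ with $x\in[w]$. Let $Y_u$ be the set of $x\in[w]$ giving the word $u$. The sets
\[ \sigma^jY_u,\qquad 0\le j<|u|, \]
form a Kakutani--Rohlin partition $\cP(X,w)$ of $X$.

Each function $f:X\to A$ which is constant on the atoms of $\cP(X,w)$ defines a subshift $\{(f(\sigma^ix))_{i\in\bZ}:x\in X\}$. Let $\cF(X,w)$ be the set of subshifts which arise in this way and are conjugate to $X$. This set is finite. It contains $X$, as we may take $f(x)=x(0)$.

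We are going to average over the sets $\cF(X,w)$. This is modeled on the proof in \cite{st} for separated holes, which relabels blocks of constant length as in \cite{dkl}. The idea that slow growth of $p_X$ makes a conjugacy match up most cylinders comes from work on automorphism groups \cite{ck}, \cite{ft}.

In the next two lemmas, $\p:X\to X'$ is a conjugacy of minimal subshifts of $A^{\bZ}$, both $\p$ and $\p^{-1}$ have window $[-r,r]$, and $n\ge r$.

\begin{lemma}\label{l:match}
If $w\in L_n(X)$, $w'\in L_n(X')$ and $\p[w]=[w']$, then $\cF(X,w)=\cF(X',w')$.
\end{lemma}

\begin{proof}
The return time of $x\in[w]$ to $[w]$ equals that of $\p(x)$ to $[w']$. All points of $Y_u$ agree on $[-n,|u|+n]$, since they show $u$ on $[0,|u|)$ and show $w$ around $0$ and around $|u|$. As $n\geq r$, their images agree on $[0,|u|)$. Thus $\p$ maps each tower base of $\cP(X,w)$ into a tower base of $\cP(X',w')$ of the same height. The same holds for $\p^{-1}$. Hence $\p$ carries one partition onto the other, and composition with $\p$ matches the functions $f$ without changing the subshifts they define.
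\end{proof}

\begin{lemma}\label{l:count}
The number of pairs $(w,w')\in L_n(X)\times L_n(X')$ with $\p[w]=[w']$ is at least $4p_X(n-r)-3p_X(n+r)$. Moreover, $p_{X'}(n)\le p_X(n+r)$.
\end{lemma}

\begin{proof}
Form a bipartite graph by joining $w$ to $w'$ when $\p[w]\cap[w']\ne\emptyset$, and let $b$ be the number of edges. No vertex is isolated. The word $x|_{[-n-r,n+r]}$ determines both $x|_{[-n,n]}$ and $\p(x)|_{[-n,n]}$, and the latter determines $x|_{[-n+r,n-r]}$. Therefore
\[ p_X(n-r)\ \le\ p_X(n),\ p_{X'}(n)\ \le\ b\ \le\ p_X(n+r). \]
We have $\p[w]=[w']$ exactly when $w$ and $w'$ are joined and both have degree one. Since $d\le2(d-1)$ for $d\ge2$, at most $2(b-p_X(n))$ edges meet a vertex of $L_n(X)$ of degree greater than one, and similarly for $X'$. The number of remaining edges is at least $2p_X(n)+2p_{X'}(n)-3b$.
\end{proof}

\begin{theorem}\label{t:zero}
Let $G$ be virtually cyclic and $A$ a finite alphabet. Then conjugacy of the minimal subshifts of $A^G$ of zero entropy is amenable, and hence measure-hyperfinite.
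\end{theorem}

\begin{proof}
Suppose first that $G=\bZ$. Let $\nu_{X,w}$ be the uniform probability measure on $\cF(X,w)$, and set
\[ \nu_{X,n}=\frac1{p_X(n)}\sum_{w\in L_n(X)}\nu_{X,w},\qquad
\lambda^k_X=\frac1k\sum_{n=k+1}^{2k}\nu_{X,n}. \]
These measures depend on $X$ in a Borel way. Indeed, the finite set of words $u$ does, each $f$ is given by a block code, and conjugacy is a Borel relation.

Let $\p:X\to X'$ and $r$ be as above, and let $n\geq r$. By the two lemmas, $\nu_{X,n}$ and $\nu_{X',n}$ dominate a common measure of mass at least
\[ \frac{4p_X(n-r)-3p_X(n+r)}{p_X(n+r)}. \]
Consequently
\[ \|\nu_{X,n}-\nu_{X',n}\|_1\le8\Big(1-\frac{p_X(n-r)}{p_X(n+r)}\Big)\le8\log\frac{p_X(n+r)}{p_X(n-r)}. \]
The sum over $n$ telescopes, so for $k\ge r$,
\[ \|\lambda^k_X-\lambda^k_{X'}\|_1\le\frac{16\,r\log p_X(2k+r)}{k}. \]
This tends to $0$ because $X$ has zero entropy.

Now call two nonempty finite multisets of minimal $\bZ$-subshifts of zero entropy equivalent if some bijection between them matches conjugate subshifts. This relation is amenable too. To the multiset $\{X_1,\dots,X_m\}$ we assign the image of $\lambda^k_{X_1}\times\dots\times\lambda^k_{X_m}$ under the map which forgets the order.

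In general $G$ has a normal subgroup $N\cong\bZ$ of finite index $d$, and as an $N$-space $A^G$ is the full shift over $A^d$. A minimal $G$-subshift $X$ is the union of the translates of any one of its $N$-minimal subsets, and there are at most $d$ of these. They have zero entropy if $X$ does. The map sending $X$ to the set of its $N$-minimal subsets is injective, and it is Borel by the Lusin--Novikov theorem. It sends conjugate subshifts to equivalent multisets, so Remark~\ref{r:sub} applies.
\end{proof}

\section{Tower systems and conjugacy}\label{s:towers}

Our subshifts will first be built over the alphabet $\Sigma\cup\{*\}$, where $*$ is a blank and
\[ \Sigma=\bZ/3\bZ\times\{0,1\}\times\bF_2^3. \]
The problems in \cite{gjs} and \cite{st} are posed for two symbols, so we begin with a recoding.

\begin{lemma}\label{l:code}
There are a finite symmetric set $W\subset G$ containing $e$ and a block code $\kappa:(\Sigma\cup\{*\})^G\to\{0,1\}^G$ with the following property. The map $\kappa$ is injective on the subshift of all configurations in which distinct nonblank sites $g,g'$ satisfy $g^{-1}g'\notin W$.
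\end{lemma}

\begin{proof}
There are subsets of $G$ of every finite cardinality at least $3$ which are fixed by no nontrivial left translation. To see this, take a finite $T'$ with $|T'|\geq2$ and take $v\notin T'T'^{-1}T'$. Suppose $g\neq e$ fixes $T'\cup\{v\}$. Then $gT'$ meets $T'$, so $g^{-1}\in T'T'^{-1}$. Also $gv\in T'$. Together these contradict the choice of $v$.

Choose such sets $T_a$, $a\in\Sigma$, with distinct cardinalities. Put $T=\bigcup_aT_a$ and $W=TT^{-1}TT^{-1}$. Let $\kappa(x)$ be the indicator function of the union of the sets $gT_{x(g)}$, taken over the nonblank sites $g$.

Suppose $x$ lies in the stated subshift, $u\in gT_{x(g)}$ and $u'\in g'T_{x(g')}$. If $g=g'$, then $u^{-1}u'\in T^{-1}T$. Conversely, if $u^{-1}u'\in T^{-1}T$, then $g^{-1}g'\in W$ and so $g=g'$. Hence $\kappa(x)$ determines the individual sets $gT_{x(g)}$. Each of them determines $x(g)$ by its cardinality, and then determines $g$.
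\end{proof}

We fix $W$ and $\kappa$ from now on.

\begin{definition}\label{d:ts}
A \emph{tower} of \emph{height} $\ell$ is a sequence $(g_0,\dots,g_{\ell-1})$ of distinct elements of $G$, called its sites, together with a \emph{color} $(c_0,\dots,c_{\ell-1})\in\{0,1\}^\ell$. Its \emph{base} is $g_0$. Given a family of disjoint towers, put $\beta(g_i)=(\ell,i,c_i)$ on each tower and $\beta=*$ elsewhere. The family is a \emph{tower system} if the heights are unbounded and the following hold.
\begin{itemize}
\item[(T1)] There is a finite symmetric set $S\supset W$ such that for any two distinct sites $g,g'$ of the family, $g^{-1}g'\notin W$, and $g^{-1}g'\in S$ if and only if $g$ and $g'$ are consecutive in one tower.
\item[(T2)] $\beta$ is uniformly recurrent.
\item[(T3)] For each $s\ne e$ there are a height $\ell$ and a finite set $K$ such that for every $h\in G$ there is $k\in K$ for which $hk$ is the base of a tower of height $\ell$, while $hsk$ is not the base of a tower with the same height and color.
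\end{itemize}
The system is \emph{Toeplitz} if $\beta$ is Toeplitz.
\end{definition}

Condition (T3) and the colors serve only to make the subshifts free.

\subsection{Subshifts from tower systems}

Given a tower system, let
\[ Z=\prod_{\ell}\big(\bF_2[t]/(t^\ell)\big)^3, \]
where $\ell$ runs over the heights that occur. The group $\G=SL_3(\bF_2[t])$ acts on the compact group $Z$ by matrix multiplication in each factor, and preserves Haar measure. Write the coordinates of $z\in Z$ as $z_\ell=\sum_{i<\ell}z_{\ell,i}t^i$ with $z_{\ell,i}\in\bF_2^3$. Define
\[ x_z(g)=\begin{cases}(i\bmod3,\ c,\ z_{\ell,i})&\text{if }\beta(g)=(\ell,i,c),\\ *&\text{if }\beta(g)=*.\end{cases} \]
Thus every tower of height $\ell$ carries a copy of $z_\ell$. Let $X_z$ be the orbit closure of $x_z$. By (T1) and Lemma~\ref{l:code}, $\kappa$ is a conjugacy of $X_z$ onto a subshift of $\{0,1\}^G$.

\begin{proposition}\label{p:main}
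The subshifts $\kappa(X_z)$ are free and minimal, and they are Toeplitz if the tower system is. Conjugacy is not measure-treeable on any Borel set of subshifts which contains all of them.
\end{proposition}

\begin{proof}
Since $x_z(g)$ is a function of $\beta(g)$, the point $x_z$ is uniformly recurrent, and it is Toeplitz if $\beta$ is. This gives minimality and the assertion about Toeplitz subshifts.

By (T1), the only nonblank sites in $g_iS$ are $g_i$ and, when they exist, $g_{i-1}$ and $g_{i+1}$. The residues mod $3$ tell these apart. So a tower can be followed in either direction by looking at $x_z$ alone. In particular, the pattern of $x_z$ on $gS^\ell$ shows whether $g$ is the base of a tower of height $\ell$. If it is, the pattern also shows the color and $z_\ell$. The rule for reading this off does not depend on $z$.

{\bfseries Freeness.} Let $s\ne e$, and take $\ell$ and $K$ from (T3). By the last paragraph, for each $h$ there is $v\in KS^\ell$ with $x_z(hv)\ne x_z(hsv)$. Hence every $y$ in the orbit of $x_z$ satisfies $y(v)\ne y(sv)$ for some $v\in KS^\ell$. This is a closed condition, so no point of $X_z$ is fixed by $s$.

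{\bfseries Injectivity.} Suppose $X_z=X_{z'}$, and let $g$ be the base of a tower of height $\ell$. A translate of the pattern of $x_{z'}$ on $gS^\ell$ occurs in $x_z$. It must occur at the base of a tower of height $\ell$, so $z_\ell=z'_\ell$. Thus $z\mapsto X_z$ is injective, and by Lemma~\ref{l:code} so is $z\mapsto\kappa(X_z)$. The latter map is Borel, since the set of $z$ for which $\kappa(X_z)$ meets a given cylinder is open.

{\bfseries Conjugacies.} Write $\gamma\in\G$ as $\sum_{j=0}^d\gamma_jt^j$, where the $\gamma_j$ are matrices over $\bF_2$. Then
\begin{equation}\label{eq:rule}
(\gamma z)_{\ell,i}=\sum_{j=0}^{\min(i,d)}\gamma_jz_{\ell,i-j}.
\end{equation}
To evaluate the right side at a site, one follows its tower downward for $d$ steps, or until the base is reached. The height $\ell$ is not needed. So there is a block code $\Psi_\gamma$ with window $S^d$ such that $\Psi_\gamma(x_z)=x_{\gamma z}$ for all $z$. It maps $X_z$ onto $X_{\gamma z}$. The composite $\Psi_{\gamma^{-1}}\Psi_\gamma$ fixes $x_z$, and hence every point of $X_z$. Therefore $X_z$ and $X_{\gamma z}$ are conjugate.

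{\bfseries Treeability.} If $\gamma\ne1$, then $\gamma-1$ is nonzero modulo $t^\ell$ for all large $\ell$. The vectors fixed by $\gamma$ in such a factor of $Z$ form a proper subgroup, of measure at most $1/2$. As the heights are unbounded, the fixed set of $\gamma$ in $Z$ is null.

Let $\mu$ be the image of Haar measure under $z\mapsto\kappa(X_z)$, and suppose conjugacy is treeable on a $\mu$-conull Borel set. The preimage of that set contains a conull $\G$-invariant Borel set $Z_0$ on which $\G$ acts freely. Our injection identifies the orbit relation on $Z_0$ with a subrelation of a restriction of a treeable relation. So the orbit relation is treeable by (F1), which contradicts (F3) and (F4).
\end{proof}

\begin{remark}
Moving the origin one step up its tower is a partial homeomorphism of $X_z$, and $t$ acts as the corresponding truncated shift. That matrices of polynomials act on full shifts by linear block codes is well known; see \cite{kari}. The purpose of the towers is to make this action preserve a measure carried by minimal subshifts.
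\end{remark}

\section{Nested sequences and Toeplitz subshifts}\label{s:nested}

For a group with a given finite symmetric generating set, we join $g$ to $gs$ for each generator $s$. We write $d$ for the resulting left invariant metric and $B_r$ for the closed ball of radius $r$ about $e$. A subset \emph{percolates} if it contains an infinite connected set. It is \emph{periodic} if it is a union of cosets of a normal subgroup of finite index.

\begin{lemma}\label{l:nested}
Let $G$ be finitely generated, residually finite and not virtually cyclic. For a suitable finite generating set, there are periodic percolating sets $G=\Lambda_0\supset\Lambda_1\supset\cdots$ with empty intersection.
\end{lemma}

\begin{proof}
Since $G$ is countable, it is enough to show how to pass from $\Lambda_j$ to a set $\Lambda_{j+1}$ which omits a prescribed element $g$. Below, $N$ and $N'$ denote normal subgroups of finite index in $G$.

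Case i): $G$ has an element $a$ of infinite order. Include $a$ among the generators. We take each $\Lambda_j$ to be a left coset of a subgroup $\langle a\rangle N$. Such a coset is periodic and percolates.

We claim that $\langle a\rangle N'\ne\langle a\rangle N$ for some $N'\subset N$. Otherwise $N/N'$ is cyclic for every $N'\subset N$. By residual finiteness $N$ is then abelian. It is also finitely generated, and taking for $N'$ its subgroup of squares shows that its rank is at most one. Then $G$ is virtually cyclic, a contradiction. So $\Lambda_j$ splits into at least two left cosets of $\langle a\rangle N'$, and one of them omits $g$.

Case ii): $G$ is a torsion group. Let $\Lambda_j$ be a union of cosets of $N$, and let $C$ be an infinite component of the graph induced on $\Lambda_j$. The group $H=\{u\in N:uC=C\}$ acts freely on $C$. It has finitely many orbits, because vertices of $C$ in the same coset of $N$ lie in the same orbit. By the \v{S}varc--Milnor lemma, $H$ is finitely generated and quasi-isometric to $C$. A finitely generated group with more than one end splits over a finite subgroup \cite{sta}, and so has an element of infinite order. Hence $C$ has one end.

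For $v\in C$, the graph $C\setminus\{v\}$ therefore has exactly one infinite component. As there are finitely many orbits, there is a number $\rho$, independent of $v$, such that any two neighbors of $v$ in this component are joined in it by a path of length at most $\rho$. Choose $N'\subset N$ with $N'\cap B_{\rho+1}=\{e\}$. Distinct points of $gN'$ are then more than $\rho+1$ apart.

The graph $C$ contains a doubly infinite simple path. (Translate the midpoints of longer and longer geodesics of $C$ into a fixed finite set, and pass to a limit.) If $v\in gN'$ lies on this path, its two neighbors on the path belong to the infinite component of $C\setminus\{v\}$. So $v$ can be bypassed by a path of length at most $\rho$, and this path misses $gN'$. Bypassing every such $v$ gives an infinite connected subset of the periodic set $\Lambda_{j+1}=\Lambda_j\setminus gN'$.
\end{proof}

\begin{theorem}\label{t:toeplitz}
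Let $G$ be finitely generated, residually finite and not virtually cyclic. Then conjugacy of the free Toeplitz subshifts of $\{0,1\}^G$ is not measure-treeable. In particular it is not hyperfinite, not amenable and not treeable.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:main}, (F1) and (F2), it suffices to find a Toeplitz tower system. Take the sets $\Lambda_j$ of Lemma~\ref{l:nested}. Choose $m$ with $W\subset B_{m-1}$, and put $S=B_{2m}$.

In an infinite connected subset of $\Lambda_j$, choose a maximal set of points at mutual distances at least $m$. Join two of these points when their distance is at most $2m$. The resulting graph is infinite, connected and locally finite, so it has geodesics of every length. Thus $\Lambda_j$ contains arbitrarily long sequences which, taken as single towers, satisfy (T1).

List $G\setminus\{e\}$ as $s_1,s_2,\dots$, and put $j_1=0$ and $N_0=G$. Given $j_n$, choose such a sequence $Q_n$ with $n$ terms in $\Lambda_{j_n}$. Next choose $j_{n+1}>j_n$ with
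\[ Q_nS\cap\Lambda_{j_{n+1}}=\emptyset. \]
Then choose a normal subgroup $N_n\subset N_{n-1}$ of finite index in $G$ such that $\Lambda_{j_n}$ and $\Lambda_{j_{n+1}}$ are unions of its cosets, and
\[ s_n\notin N_n,\qquad N_n\cap Q_nSQ_n^{-1}=\{e\}. \]
The towers of height $n$ will be the translates $uQ_n$, $u\in N_n$, all colored by zeros.

By the last condition, sites $g,g'$ in different towers of height $n$ satisfy $g^{-1}g'\notin S$. All taller towers lie in $\Lambda_{j_{n+1}}$, which misses $uQ_nS$. So the towers are disjoint and (T1) holds.

Given $g$, choose $n$ with $g\notin\Lambda_{j_{n+1}}$. The coset $N_ng$ meets no tower of height greater than $n$, and $N_n$ permutes the towers of each height up to $n$. Hence $\beta$ is constant on $N_ng$. So $\beta$ is Toeplitz, which gives (T2).

Finally, the bases of the towers of height $n$ form a single coset of $N_n$. Since $N_n$ is normal and omits $s_n$, the elements $hk$ and $hs_nk$ never lie in the same coset. So (T3) holds for $s_n$, with $\ell=n$ and $K$ a set of coset representatives for $N_n$.
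\end{proof}

\subsection{Tower systems in arbitrary groups}\label{ss:general}

We now assume only that $G$ is neither locally finite nor virtually cyclic. Periodic sets may not be available, so we will place the tall towers first and fit the shorter ones between them. The use of sparse markers, colored so as to destroy periods, follows \cite{gjs}.

If $G$ is finitely generated, let $H=G$. Otherwise let $H$ be an infinite finitely generated subgroup containing $W$; it has infinite index. Balls and distances will be those of $H$. Choose $m$ with $W\subset B_{m-1}$ and put $S=B_m$. Taking every $m$th point of a geodesic ray, we get $q_0=e,q_1,q_2,\ldots\in H$ with $d(q_i,q_j)=m|i-j|$. Let $Q=\{q_i:i\geq0\}$ and $Q(\ell)=\{q_i:i<\ell\}$.

\begin{lemma}\label{l:thin}
\begin{enumerate}
\item For each nonempty finite $V\subset G$ there is a constant $C$ with the following property. For every $\ell\geq1$ there is a set $K$ with $|K|\le C\ell^2$ such that, for each $g\in G$, some $k\in K$ satisfies $kQ(\ell)V\cap gQ=\emptyset$.
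\item For each $\eps>0$ there is a nonempty finite set $K$ with $|K\cap gQ|\le\eps|K|$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=Q(\ell)V$, so that $|F|\le\ell|V|$.

Suppose $H$ has infinite index. A group is not a finite union of cosets of subgroups of infinite index \cite{neu}. So we can choose successively $|F|+1$ elements $k_i$ with $k_i^{-1}k_j\notin fHf^{-1}$ for all $i\ne j$ and $f\in F$. For each $f$, at most one of the elements $k_if$ lies in $gH$. This proves (1). For (2), take more than $1/\eps$ elements from distinct left cosets of $H$.

Suppose $H=G$. A finitely generated group with at most $r$ elements of length exactly $r$, for some $r\geq1$, is virtually cyclic \cite{wd}. Hence $|B_R|\ge R^2/2$ for all $R$. On the other hand $|B_R\cap gQ|\le2R+1$, and (2) follows. For (1), let $R$ be the least integer such that $R\ge12|F|$ and $F\subset B_R$. Then $R=O(\ell)$, and we can choose $K\subset B_R$ with $|K|=6R|F|$. For $f\in F$ we have $Kf\subset B_{2R}$, so at most $4R+1\le5R$ elements $k\in K$ satisfy $kf\in gQ$. Thus some $k\in K$ satisfies this for no $f$.
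\end{proof}

\begin{theorem}\label{t:general}
Let $G$ be a countable group which is neither locally finite nor virtually cyclic. Then conjugacy of the free minimal subshifts of $\{0,1\}^G$ is not measure-treeable. If $G$ is amenable, the same holds for those of zero entropy.
\end{theorem}

\begin{proof}
Fix a free continuous action of $G$ on a nonempty compact metrizable zero-dimensional space $Y$. Such an action always exists \cite{gjs}. If $G$ is amenable, one exists with topological entropy zero \cite{dhz}, and we take that one.

{\bfseries Choice of scales.} List $G\setminus\{e\}$ as $s_1,s_2,\dots$. We choose inductively finite symmetric sets $S\subset V_1\subset V_2\subset\cdots$ with union $G$, and heights $\ell_1<\ell_2<\cdots$. Given $V_n$ and $\ell_n$, let $K_n$ be the set provided by Lemma~\ref{l:thin}(1), and put
\[ F_n=Q(\ell_n)V_n,\qquad J_n=K_nF_nF_n^{-1}. \]
For fixed $V_n$ we have $|J_n|=O(\ell_n^4)$. So we may take $\ell_n$ so large that $2^{\ell_n}>2|J_n|$. We then take $V_{n+1}\supset(K_nF_n)^{-1}K_nF_n$.

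{\bfseries Placing towers of one height.} To $y\in Y$ and $U\subset G$ we assign a set $D\subset G$ and a coloring $c:D\to\{0,1\}^{\ell_n}$ such that
\begin{itemize}
\item[(a)] $D$ is maximal subject to the sets $gF_n$, $g\in D$, being disjoint from $U$ and from one another;
\item[(b)] $c(g)\ne c(gk^{-1}s_nk)$ whenever $k\in J_n$ and both points lie in $D$.
\end{itemize}
To do so, let $M$ consist of $F_nF_n^{-1}$ and the elements $k^{-1}s_n^{\pm1}k$, $k\in J_n$. By freeness and compactness there is a continuous $\chi:Y\to\{1,\dots,b\}$, for some $b$, with $\chi(u^{-1}y)\neq\chi(y)$ for all $y$ and all $u\in M\setminus\{e\}$. For $i=1,\dots,b$ in turn, consider all $g$ with $\chi(g^{-1}y)=i$. Put $g$ in $D$ if $gF_n$ misses $U$ and the sets chosen in earlier rounds. In that case give $g$ the first color not yet used at a point $gk^{-1}s_n^{\pm1}k$, $k\in J_n$. Such a color exists since $2^{\ell_n}>2|J_n|$.

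Elements treated in the same round impose no condition on each other, so (a) and (b) hold. There are finitely many rounds, and each decision involves finitely many sites. Hence the resulting map $\Theta_n(y,U)=(D,c)$ is continuous for the product topologies. It is also equivariant.

{\bfseries The nested sequence.} Let $\Omega$ be the set of sequences $(y,U_1,U_2,\dots)$, with $y\in Y$ and $U_n\subset G$, such that for every $n$
\begin{itemize}
\item[(i)] $U_n=U_{n+1}\cup D_nQ(\ell_n)$, where $(D_n,c_n)=\Theta_n(y,U_{n+1})$;
\item[(ii)] for each $u\in U_n$, the set $U_n\cap uV_n$ lies in a left translate of $Q$.
\end{itemize}
These conditions are closed and invariant. We call $(gq_0,\dots,gq_{\ell_n-1})$, with $g\in D_n$ and color $c_n(g)$, a tower of level $n$. If $u$ lies in this tower, then $uV_n\subset gF_n$. So (a) and (i) give
\begin{equation}\label{eq:sep}
u^{-1}u'\notin V_n\quad\text{if $u,u'$ lie in different towers of level at least $n$.}
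\end{equation}

To see that $\Omega\ne\emptyset$, fix $y$ and $n_0$. Put $U_n=\emptyset$ for $n>n_0$, and define $U_{n_0},\dots,U_1$ by (i). Each $U_n$ is then the union of the towers so constructed of level at least $n$, and these satisfy \eqref{eq:sep}. So (ii) holds for all $n$, and (i) holds for $n\le n_0$. Now let $n_0\to\infty$ and use compactness.

Let $\Omega_0\subset\Omega$ be a minimal closed invariant set. For $g\in G$, the points of $\Omega_0$ for which $g$ belongs to a tower form an open set. Off the boundary of this set, the label $\beta(g)$ is a locally constant function on $\Omega_0$. By the Baire category theorem there is a point $\omega=(y,U_1,U_2,\dots)\in\Omega_0$ outside all these boundaries.

{\bfseries The towers of $\omega$ form a tower system.} Disjointness and (T1) follow from \eqref{eq:sep} and the choice of the $q_i$. Any finite pattern of $\beta$ persists on a neighborhood of $\omega$, so minimality gives (T2).

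Let $h\in G$ and $n\geq1$. If $U_{n+1}\cap hK_nF_n$ contains a point $u$, it is contained in $uV_{n+1}$. So by (ii) it lies in a left translate of $Q$. By the choice of $K_n$ there is $k'\in K_n$ such that $hk'F_n$ misses $U_{n+1}$. By maximality in (a), $hk'F_n$ meets $gF_n$ for some $g\in D_n$. Thus $g=hk$ with $k\in J_n$. In particular every height $\ell_n$ occurs. Since $hs_nk=gk^{-1}s_nk$, condition (b) gives (T3) for $s_n$, with $\ell=\ell_n$ and $K=J_n$.

The first assertion now follows from Proposition~\ref{p:main}. For the second, it remains to show that each $X_z$ has zero entropy when $G$ is amenable.

{\bfseries Entropy.} Let $0<\eps<1/2$. Take $K$ from Lemma~\ref{l:thin}(2), and take $n$ with $K^{-1}K\subset V_n$. By (ii), $|hK\cap U_n|\le\eps|K|$ for all $h$. Summing over $h\in g\Phi K^{-1}$ gives
\begin{equation}\label{eq:density}
|g\Phi\cap U_n|\le\eps|\Phi K^{-1}|
\end{equation}
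for every finite $\Phi$ and every $g\in G$.

By (i), the colored towers of level less than $n$ are a continuous equivariant function of $(y,U_n)$. For fixed $z$ they determine $x_z$ outside $U_n$. So there are a finite set $M'\ni e$ and a continuous function $\psi$ on $Y$ with finitely many values such that the pattern of $x_z$ on $g\Phi$ is determined by
\begin{itemize}
\item the values $\psi((gf)^{-1}y)$, $f\in\Phi$;
\item the set $g^{-1}U_n\cap\Phi M'$;
\item the symbols $x_z(gf)$, $f\in g^{-1}U_n\cap\Phi$.
\end{itemize}
Let $\Phi$ run through a sequence as in the definition of entropy. As $g$ varies, the first item takes $e^{o(|\Phi|)}$ values, since $Y$ has zero entropy. By \eqref{eq:density}, the second is a subset of $\Phi M'$ with at most $(\eps+o(1))|\Phi|$ elements. Hence the entropy of $X_z$ is at most
\[ -\eps\log\eps-(1-\eps)\log(1-\eps)+\eps\log(|\Sigma|+1). \]
Letting $\eps\to0$ completes the proof.
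\end{proof}

\begin{corollary}\label{c:char}
Let $G$ be a countably infinite amenable group, and let $E$ be conjugacy of the minimal subshifts of $\{0,1\}^G$ of zero entropy. The following are equivalent:
\begin{enumerate}
\item $G$ is locally finite or virtually cyclic;
\item $E$ is amenable;
\item $E$ is measure-hyperfinite;
\item $E$ is measure-treeable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) $\Longrightarrow$ (2). The virtually cyclic case is Theorem~\ref{t:zero}. In the locally finite case $E$ is hyperfinite, as shown in \cite{gjs}. Indeed, write $G$ as an increasing union of finite subgroups $G_k$. The conjugacies which, together with their inverses, have window $G_k$ define a Borel equivalence relation with finite classes, and $E$ is the increasing union of these relations.

(2) $\Longrightarrow$ (3) is (F2), (3) $\Longrightarrow$ (4) follows from (F1), and (4) $\Longrightarrow$ (1) is Theorem~\ref{t:general}.
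\end{proof}

\begin{example}\label{e:z2}
If we allow sixteen symbols, the construction for $\bZ^2$ can be written down at once. For $j\in\bZ$, let $2^{n(j)}$ be the largest power of $2$ dividing $3j+1$. Cut row $j$ into horizontal towers of height $2^{n(j)}$, based at the multiples of $2^{n(j)}$. For $z\in\prod_{n\geq0}(\bF_2[t]/(t^{2^n}))^3$, let $x_z(i,j)$ consist of a bit recording whether $(i,j)$ is a base, together with the coefficient of $t^{\,i\bmod2^{n(j)}}$ in $z_{n(j)}$.

The rows with $n(j)<k$ are periodic under $2^k\bZ^2$, and the remaining rows form a single residue class modulo $2^k$. So $x_z$ is Toeplitz, and its holes at stage $k$ have density at most $2^{-k}$. The orbit closure determines $z$, since $z_n$ can be read between any two consecutive bases in a row which are $2^n$ apart. Formula \eqref{eq:rule} defines a horizontal block code taking $x_z$ to $x_{\gamma z}$. The last two steps in the proof of Proposition~\ref{p:main} now show that conjugacy of these Toeplitz $\bZ^2$-subshifts is not treeable, and so not hyperfinite.
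\end{example}

\end{document}
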